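\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\cork{\operatorname{cork}}
\def\coker{\operatorname{coker}}
\def\rk{\operatorname{rk}}
\def\ch{\operatorname{ch}}
\def\PP{{\mathbb P}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}

\begin{document}

\title{The possible coranks of the Wahl map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 35$ we determine all integers that occur as the corank of the Wahl map of a smooth curve of genus $g$, and hence all values of $h^0(\N_{C/\PP^{g-1}}(-1))$ for canonical curves $C$. The answer fails for $g=34$. We also classify the curves of corank greater than $(g+9)/2$.
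\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. Its \emph{Wahl map} is
\[
\Phi_C:\wedge^2H^0(K_C)\longrightarrow H^0(3K_C),\qquad \sigma\wedge\tau\longmapsto \sigma\,d\tau-\tau\,d\sigma .
\]
If $C\subset\PP^{g-1}$ is a canonical curve, then by \cite{W1}
\[
h^0(\N_{C/\PP^{g-1}}(-1))=g+\cork\Phi_C .
\]
This number governs the extensions of $C$. One calls $C$ \emph{$r$-extendable} if it is a linear section of an $(r+1)$-dimensional variety that is not a cone. For $g\geq 11$ and Clifford index at least $3$, this happens precisely when $r\leq\cork\Phi_C$. One implication is the theorem of Zak and Lvovski, cf.\ \cite[Thm.~1.3]{Lo}. The other is due to Ciliberto, Dedieu and Sernesi \cite{CDS}, building on \cite{W3,ABS}.

The corank is known for many classes of curves. These include general curves \cite{CHM}, general curves on $K3$ surfaces \cite{CLM}, hyperelliptic, bielliptic and trigonal curves \cite{W2,CM,Br2}, and general curves of given gonality \cite{Br1,CL}. Double covers were studied in \cite{Du}, special tetragonal curves in \cite{St}, and nodal curves on Hirzebruch surfaces recently in \cite{GC}. Knutsen \cite[\S1]{Kn} lists all values of $h^0(\N_{C/\PP^{g-1}}(-2))$ and records the corresponding problem for the twist $-1$ as open. Our main result solves that problem in every genus $g\geq35$.

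\begin{thm}\label{thm:values}
Let $g\geq 35$. An integer $r\geq0$ is the corank of the Wahl map of a smooth curve of genus $g$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $r\leq (g+9)/2$;
\item[(b)] $r\leq g$ and $r\equiv g \pmod 3$;
\item[(c)] $r\leq g-11$ and $r\equiv g-1\pmod 5$;
\item[(d)] $r\in\{g+5,\ 2g-2,\ 3g-2\}$.
\end{itemize}
The bound on $g$ is sharp: no curve of genus $34$ has corank $21$.
\end{thm}

The corank thus takes $\frac{11}{15}g+O(1)$ values in genus $g$. The values outside the interval (a) are explained by the following classification.

\begin{thm}\label{thm:large}
Let $C$ be a smooth curve of genus $g\geq 34$. Then $\cork\Phi_C\leq (g+9)/2$, except precisely in the following cases:
\begin{itemize}
\item[(I)] $C$ is hyperelliptic, and $\cork\Phi_C=3g-2$.
\item[(II)] $C$ is bielliptic, and $\cork\Phi_C=2g-2$.
\item[(III)] $C$ is trigonal, and $\cork\Phi_C=g+5$.
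\item[(IV)] $C$ is a double cover of a hyperelliptic curve of genus $h$, where $2\leq h<(g+3)/6$, and $\cork\Phi_C=g+6-3h$.
\item[(V)] $C$ is a double cover of a nonhyperelliptic curve of genus $h$, where $3\leq h<(g-1)/10$, and $\cork\Phi_C=g+4-5h$.
\end{itemize}
\end{thm}

\begin{corollary}\label{cor:ext}
A canonical curve of genus $g\geq34$ and Clifford index at least $3$ is never $(g-10)$-extendable. It is $(g-11)$-extendable if and only if it is a double cover of a smooth plane quartic.
\end{corollary}

The coranks in (I)--(III) are known. We do not claim those in (IV) and (V) as new either, cf.\ \cite{Du,St}, although we prove them. What is new is that no other curve exceeds $(g+9)/2$, and that every integer up to this bound occurs.

In Section \ref{sec:two} we read off the corank of a tetragonal curve from a rank three bundle on $\PP^1$. This is a sheaf-theoretic form of the lifting matrix of Stevens \cite{St}. We bound its splitting type by means of the cubic resolvent, and construct curves with prescribed splitting type. Section \ref{sec:covers} treats double covers and produces the small coranks. In Section \ref{sec:three} we bound the corank of all remaining curves, using the universal extension of \cite{CDS}. The ruled surfaces appearing there were studied in \cite{Ep,CL}, and our use of the minimal model program follows Mella \cite{Me}. The theorems are deduced in Section \ref{sec:final}.

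\section{Some useful results}

We often write line bundles additively, and $\PP(E)$ parametrizes one-dimensional quotients of $E$. For line bundles $L,M$ on a smooth variety, $\mu_{L,M}$ is the multiplication map on sections, and $\Phi_{L,M}:\ker\mu_{L,M}\to H^0(\Omega^1(L+M))$ is the gaussian map. The map $\Phi_{L,L}$ has the same image as its restriction $\Phi_L$ to $\wedge^2H^0(L)$.

\begin{thm}\label{thm:known}
Let $g\geq 13$.
\begin{itemize}
\item[(i)] A general curve of genus $g$ has corank $0$ \cite{CHM}. A general hyperplane section of a general prime $K3$ surface of genus $g$ has corank $1$ \cite[Thm.~4]{CLM}.
\item[(ii)] Hyperelliptic, bielliptic and trigonal curves of genus $g$ have corank $3g-2$, $2g-2$ and $g+5$, respectively \cite{W2,CM,Br2}.
\end{itemize}
\end{thm}

\begin{lemma}\label{lemma:bel}
Let $B$ be a smooth curve of genus $h\geq1$, and let $L,M$ be line bundles of degree at least $3h+2$ on $B$.
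\begin{itemize}
\item[(i)] The maps $\mu_{L,M}$, $\mu_{K_B,M}$ and $\Phi_{L,M}$ are surjective.
\item[(ii)] If $B$ is a canonical curve with normal bundle $\N_B$, then $\cork\Phi_{K_B,M}\leq h^0(\N_B(-M))$.
\end{itemize}
\end{lemma}

\begin{proof}
The assertions on multiplication maps are classical results of Castelnuovo and Mumford, and the one on $\Phi_{L,M}$ follows from \cite[Thm.~1(i)]{BEL}. For (ii), twist the conormal sequence by $K_B+M$ and use Serre duality.
\end{proof}

\begin{thm}[{\cite[Thm.~2.1 and Cor.~5.5]{CDS}}]\label{thm:cds}
Let $C$ be a canonical curve of genus $g\geq11$ and Clifford index at least $3$, with $r:=\cork\Phi_C\geq1$. Then $C$ is a transversal linear section of an arithmetically Gorenstein normal variety $X\subset\PP^{g+r-1}$ of dimension $r+1$, such that $H^0(\T_X(-1)|_C)=0$.
\end{thm}

Here $X$ is the universal extension of $C$. The last condition says that the coboundary $H^0(\N_{C/X}(-1))\to H^1(\T_C(-1))$ is injective. Equivalently, every surface section of $X$ through $C$ defines a nontrivial ribbon, which is part of the universal property.

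\begin{lemma}\label{lemma:module}
Let $\A$ be a sheaf of commutative algebras on $\PP^1$, locally free of rank $n$, whose generic fibre is a field. Let $G$ be an $\A$-module that is a vector bundle of rank $n$ on $\PP^1$. Then every summand $\O(a)$ of $G$ satisfies $|na-\deg G|\leq-\deg\A$.
\end{lemma}

\begin{proof}
The summand yields injections $\A(a)\to G$ and $\A(-a)\to G^\vee$ between bundles of equal rank. Compare degrees.
\end{proof}

\begin{remark}\label{rem:cs}
By the Castelnuovo--Severi inequality, a curve of genus $g>2h+3$ that is a double cover of a hyperelliptic curve of genus $h\geq2$ has gonality four and is not bielliptic.
\end{remark}

\section{The case of Clifford index two}\label{sec:two}

Let $\pi:C\to\PP^1$ be a cover of degree four, and let $E$ be the kernel of the trace $\pi_*\omega_C\to\omega_{\PP^1}$. Recall from \cite[\S6]{Sc} that $C\subset\PP(E)$ is cut out by a family of pencils of conics $F\subset S^2E$, with $\O_C(1)=\omega_C$. The bundles $E$ and $F$ have ranks $3$ and $2$, and
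\[
\deg E=g-3,\quad \deg F=g-5,\quad \pi_*\O_C/\O=E^\vee(-2),\quad \pi_*\omega_C^2=S^2E/F .
\]

If $C$ is tetragonal and not bielliptic, and $g\geq11$, then $E$ and $F$ are ample. For $F$, see \cite[proof of Prop.~4.1]{Kn}. If $E$ were not ample, then $h^0(\pi^*\O(2))\geq4$. By Castelnuovo's bound, $|\pi^*\O(2)|$ would then map $C$ two-to-one onto a quartic curve of genus at most one.

Taking partial derivatives of the conics gives a map $E^\vee\to E\otimes F^\vee$. It is injective on fibres, since a common singular point of the conics of one pencil would be a singular point of $C$. Hence
\[
Q:=\coker\,(E^\vee\longrightarrow E\otimes F^\vee)
\]
is a vector bundle of rank $3$ and degree $6$. In particular $\chi(Q)=9$.

\begin{prop}\label{prop:formula}
If $E$ and $F$ are ample, then $\cork\Phi_C=h^0(Q)$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
0\to H^0(\pi^*\omega_{\PP^1}\otimes\omega_C^2)\to H^0(\omega_C^3)\to H^0(\Omega_{C/\PP^1}\otimes\omega_C^2)\to0 .
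\]
We have $H^0(\omega_C)=H^0(E)$, and $\wedge^2H^0(E)\to H^0(\wedge^2E)$ is surjective. The gaussian maps of the pairs of summands of $E$ send the kernel of this surjection onto $H^0(S^2E(-2))$, because $E$ is ample. As $H^1(F(-2))=0$, it follows that $\Phi_C$ maps this kernel onto the first term of the sequence.

Thus $\Phi_C$ has the same corank as the map on sections induced by
\[
\psi:\wedge^2E\to\pi_*(\Omega_{C/\PP^1}\otimes\omega_C^2),\qquad x\wedge x'\mapsto x\,dx'-x'dx .
\]
The two spaces of sections have dimensions $2g-3$ and $2g+6$, so $\cork\Phi_C=9+h^0(\ker\psi)$.

By the Euler sequence,
\[
\G:=\pi_*\bigl(\Omega_{\PP(E)/\PP^1}|_C\otimes\omega_C^2\bigr)=\ker\,(E\otimes\pi_*\omega_C\to\pi_*\omega_C^2).
\]
The relative conormal sequence gives
\[
0\longrightarrow F\otimes\pi_*\O_C\stackrel{d}{\longrightarrow}\G\longrightarrow\pi_*(\Omega_{C/\PP^1}\otimes\omega_C^2)\longrightarrow0 ,
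\]
so that $\ker\psi=\wedge^2E\cap\operatorname{im}d$. The trace induces a map $\G\to E(-2)$ with kernel $\G\cap(E\otimes E)=\wedge^2E\oplus F$, and $d(F\otimes1)$ is the summand $F$. Hence $\ker\psi$ is isomorphic to the kernel of the induced map
\[
F\otimes(\pi_*\O_C/\O)=F\otimes E^\vee(-2)\longrightarrow E(-2).
\]
This map is the contraction, since the identification $\pi_*\O_C/\O=E^\vee(-2)$ is given by the trace pairing. Therefore $\ker\psi\simeq Q^\vee(-2)$, and $\cork\Phi_C=9+h^1(Q)=h^0(Q)$.
\end{proof}

We now bound the summands of $Q$. Suppose first that $\pi$ is a composition $C\to B\to\PP^1$ of double covers, with $B$ of genus $h$. The involution of $C$ over $B$ splits $E$ as $E'\oplus\O(h-1)$, where $E'$ is the anti-invariant part. It acts trivially on $F$, because the anti-invariant parts of $S^2E$ and $\pi_*\omega_C^2$ both have rank two. So $F\subset S^2E'\oplus\O(2h-2)$, and
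\begin{equation}\label{eq:split}
Q=Q'\oplus\O(3h+2-g),
\end{equation}
where $Q'=\coker\,(E'^\vee\to E'\otimes F^\vee)$ has degree $g+4-3h$.

\begin{lemma}\label{lemma:Q'}
Every summand $\O(a)$ of $Q'$ satisfies $g+1-6h\leq 2a\leq g+7$.
\end{lemma}

\begin{proof}
The bundle $E'$ has degree $g-h-2$ and is a module over the direct image of $\O_B$, which has degree $-h-1$. By Lemma \ref{lemma:module}, its summands have degree at least $(g-2h-3)/2$.

The projection $F\to\O(2h-2)$ is nonzero, since $C$ contains no section of $\PP(E)$. Its kernel is generically spanned by a nondegenerate element of $S^2E'$, since the general fibre of $\pi$ is reduced. Hence the composition $E'(2-2h)\to E'\otimes F^\vee\to Q'$ is injective. This gives the lower bound, and the upper bound follows from the degree of $Q'$.
\end{proof}

\begin{lemma}\label{lemma:resolvent}
Every summand $\O(a)$ of $Q$ satisfies one of the following:
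\begin{itemize}
\item[(i)] $3-g\leq 3a\leq g+9$;
\item[(ii)] $\pi$ factors as above through a curve of genus $h$, and $a=3h+2-g$;
\item[(iii)] $\pi$ factors as above through a curve of genus $h$, and
\[
3-h\leq 2a\leq\min\{g+7,\ 2g+5-5h\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $f:\PP(F^\vee)\to\PP^1$ the universal conic gives a map $f^*E^\vee\to f^*E\otimes\O_f(1)$. Its cokernel has direct image $Q$ and is a sheaf on the zero scheme $T$ of the determinant. So $Q$ is a module over $f_*\O_T$, which is locally free of rank $3$ and of degree $3\deg F-4\deg E=-g-3$.

Over a general point of $\PP^1$, the three points of $T$ are the three line pairs in the pencil. They correspond to the partitions of the fibre of $\pi$ into two pairs. Thus the generic fibre of $f_*\O_T$ is the cubic resolvent of $\pi$, and its factors of degree one correspond to the factorizations $C\to B\to\PP^1$.

If the resolvent is a field, Lemma \ref{lemma:module} gives (i). If it has three factors, then each of them splits off a summand as in \eqref{eq:split}, and
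\begin{equation}\label{eq:klein}
Q=\textstyle\bigoplus_{i=1}^3\O(3h_i+2-g),
\end{equation}
where the $h_i$ are the genera of the three intermediate curves. This gives (ii).

If the resolvent has two factors, use \eqref{eq:split}. The quadratic factor corresponds to the zero scheme $T'$ of the determinant of $f^*E'^\vee\to f^*E'\otimes\O_f(1)$. The bundle $Q'$ is a module over $f_*\O_{T'}$, which has degree $\deg F-2\deg E'=2h-g-1$. By Lemmas \ref{lemma:module} and \ref{lemma:Q'}, the summands of $Q'$ satisfy (iii).
\end{proof}

\begin{prop}\label{prop:tetra}
Let $C$ be a tetragonal curve of genus $g\geq34$ that is not bielliptic.
\begin{itemize}
\item[(i)] If $C$ is a double cover of a hyperelliptic curve of genus $h$ with $6h\leq g+3$, then $\cork\Phi_C=g+6-3h$.
\item[(ii)] Otherwise $\cork\Phi_C\leq(g+9)/2$, and $\cork\Phi_C\neq21$ if $g=34$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\pi$ be the composed cover. In \eqref{eq:split} we have $3h+2-g<0$, and $h^1(Q')=0$ by Lemma \ref{lemma:Q'}. So $h^0(Q)=\chi(Q')=g+6-3h$.

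(ii) Let $a_1\geq a_2\geq a_3$ be the degrees of the summands of $Q$. Their sum is $6$, so
\[
\cork\Phi_C=\max\{9,\ a_1+1,\ 8-a_3\}.
\]
The genus $h$ of any intermediate curve satisfies $(g+3)/6<h\leq(g+1)/2$. Hence $7-g\leq2a_i\leq g+7$ in all three cases of Lemma \ref{lemma:resolvent}, which gives the bound.

If $g=34$, corank $21$ would require $a_1=20$ or $a_3=-13$. Here $7\leq h\leq17$, so the three cases give $-10\leq a_i\leq14$, or $a_i\equiv1\pmod3$, or $-7\leq a_i\leq19$. None of them allows $20$ or $-13$.
\end{proof}

\begin{prop}\label{prop:exist}
Let $g\geq35$ and $9\leq r\leq(g+9)/2$, with $r\neq g-16$. Then some cover of $\PP^1$ of degree four has genus $g$ and corank $r$.
\end{prop}

\begin{proof}
We have $g-r\geq13$, with equality only for $(g,r)=(35,22)$. In that case take the fibre product of two hyperelliptic curves of genera $8$ and $9$ with disjoint branch loci. It has genus $35$, and the third intermediate curve has genus $18$. By \eqref{eq:klein}, $Q=\O(-9)\oplus\O(-6)\oplus\O(21)$. The corank is $22$ by Remark \ref{rem:cs} and Proposition \ref{prop:formula}.

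From now on assume $g-r\geq14$ and $g-r\neq16$.

\smallskip
\emph{The numerical data.} Choose $\beta\in\{-1,-2,-3\}$ with $\beta\equiv g-r-1\pmod3$, and set
\[
\gamma=7-r-\beta,\qquad e=(g-5+\gamma)/3\in\mathbb Z .
\]
Then $3(e+2\beta-2)=g-r-4+5\beta\geq0$, since $g-r$ is at least $15$, $14$, $19$ for $\beta=-1,-2,-3$, respectively. If $\gamma\geq0$, which forces $r\leq10$, we now increase $\beta$ to $8-r$, keeping $\gamma$ and $e$. In all cases put
\[
\alpha=6-\beta-\gamma>0,\qquad m=e+2\beta-2\geq0 .
\]
The bundle $\O(\alpha)\oplus\O(\beta)\oplus\O(\gamma)$ has $h^1=r-9$, hence $h^0=r$. We will realize it as $Q$.

If $\beta\geq\gamma$, set $l=0$ and $j=\min\{\beta-\gamma,m\}$. If $\beta<\gamma$, set $l=2$ and $j=0$; in this case $-2\leq\gamma\leq\beta+2$ and $e\geq10$. Define the ample bundles
\begin{align*}
E&=\O(e+\beta-\gamma+l-j)\oplus\O(e+2-\beta-l+j)\oplus\O(e),\\
F&=\O(2e-l)\oplus\O(e-\gamma+l),
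\end{align*}
of degrees $g-3$ and $g-5$. Let $x_1,x_2,y$ be the corresponding fibre coordinates on $\PP(E)$. Define $F\to S^2E$ by the conics
\[
q_1=Ax_1^2+2Gp_2\,x_1x_2+\lambda_1y^2,\qquad q_2=Gp_1\,x_1^2+Dx_2^2+\lambda_2y^2,
\]
whose coefficients are general binary forms of the following degrees:
\begin{gather*}
\deg A=2(\beta-\gamma-j)+3l,\qquad \deg G=2-\gamma+l-j,\\
\deg D=e+4-2\beta+\gamma-3l+2j,\\
\deg p_1=m-j,\qquad \deg p_2=j,\qquad \deg\lambda_1=l .
\end{gather*}
We take $\lambda_2=0$ if $l=0$, and $\lambda_2$ general of degree $e+\gamma-2$ if $l=2$.

All these degrees are nonnegative. This is immediate except for $\deg D$ when $l=0$. There $\deg D=e+4-\gamma$ if $j=\beta-\gamma$, while for $j=m$ we get
\[
\deg D=3e+2\beta+\gamma=g+9-2r\geq0 .
\]

\smallskip
\emph{The curve.} Let $C=\{q_1=q_2=0\}$, and let $t$ be a local coordinate on $\PP^1$. Fix $G$ and vary the other coefficients of $q_2$. The base points with $x_1\neq0$ satisfy $G=x_2=0$, and also $y=0$ if $l=2$. At these points $\partial q_2/\partial t\neq0$. Further base points occur only if $l=0$, and they form the section $x_1=x_2=0$, on which $q_1$ does not vanish. By Bertini's theorem the surface $\{q_2=0\}$ is smooth along $C$.

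Now vary $A,p_2,\lambda_1$. The base locus is the section $x_1=y=0$, which meets $\{q_2=0\}$ over the zeros of $D$. There $dq_1=2Gp_2x_2\,dx_1$ and $dq_2=D'x_2^2\,dt$ are independent. Hence $C$ is a smooth curve.

The Koszul complex gives exact sequences
\[
0\to\O\to\pi_*\O_C\to E^\vee(-2)\to0,\qquad 0\to E\to\pi_*\O_C(1)\to\O(-2)\to0,
\]
and $\omega_C=\O_C(1)$ by adjunction. So $C$ is connected of genus $g$, and $E,F$ are the bundles attached to the degree four cover $\pi:C\to\PP^1$.

\smallskip
\emph{The splitting type.} The involution $y\mapsto-y$ gives $Q=Q'\oplus\O(\gamma)$, as in \eqref{eq:split} with $h=e+1$. The forms $p_1,p_2$ have no common zero, and
\[
p_1\frac{\partial q_1}{\partial x_2}-p_2\frac{\partial q_2}{\partial x_1}=0 .
\]
This relation defines a line subbundle of $Q'^\vee=\ker(F\otimes E'^\vee\to E')$. The two summands of $F\otimes E'^\vee$ involved have degrees $\deg p_1-\beta$ and $\deg p_2-\beta$, so the subbundle is $\O(-\beta)$. We obtain an exact sequence $0\to\O(\alpha)\to Q'\to\O(\beta)\to0$, which splits since $\alpha>\beta$. Proposition \ref{prop:formula} now gives $\cork\Phi_C=r$.
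\end{proof}

\section{Double and triple covers}\label{sec:covers}

The Wahl map of a cyclic cover splits into eigenspaces. For double covers this is the method of \cite{CM,Du}.

\begin{prop}\label{prop:double}
Let $\pi:C\to B$ be a double cover, where $C$ has genus $g\geq34$, and $B$ is nonhyperelliptic of genus $h$ with $3\leq h\leq (g+3)/4$. If $g\geq6h-4$, then $\cork\Phi_C=g+4-5h$. Otherwise $\cork\Phi_C\leq(g+1)/2-h$.
\end{prop}

\begin{proof}
Write $\pi_*\O_C=\O_B\oplus\O_B(-L)$ and $M=K_B+L$, so that $K_C=\pi^*M$. The hypotheses give
\[
\deg M=g-1\geq\max\{3h+6,\ 4h-4\}.
\]
Let $y\in H^0(\pi^*L)$ define the ramification divisor, and let $D\in|2L|$ be the branch divisor. Then
\[
H^0(K_C)=H^0(M)\oplus yH^0(K_B),\qquad H^0(3K_C)=H^0(3M)\oplus yH^0(2M+K_B).
\]
The exterior squares of both summands of $H^0(K_C)$ map to $yH^0(2M+K_B)$. The first does so through $\Phi_M$, hence surjectively by Lemma \ref{lemma:bel}. So $\cork\Phi_C$ is the corank of
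\[
H^0(M)\otimes H^0(K_B)\to H^0(3M),\qquad s\otimes\sigma\mapsto s\sigma\,dy+y(s\,d\sigma-\sigma\,ds).
\]

Consider the exact sequence
\[
0\to H^0(M+2K_B)\to H^0(3M)\to H^0(3M|_D)\to0 .
\]
On the kernel of multiplication, our map is the gaussian map to the first term. Its composition with restriction to $D$ is, up to an isomorphism of the target, multiplication followed by restriction of $M+K_B$ to $D$. That composition has corank $h^1(M+K_B-D)=h^0(L-K_B)$. By Lemma \ref{lemma:bel},
\begin{equation}\label{eq:double}
h^0(L-K_B)\leq\cork\Phi_C\leq h^0(L-K_B)+h^0(\N_B(-M)).
\end{equation}
Note that $\deg(L-K_B)=g+3-4h\geq0$.

If $g\geq6h-4$, then $L-K_B$ is nonspecial, so $h^0(L-K_B)=g+4-5h$. Moreover $h^0(\N_B(-M))=0$. Indeed, $\deg\N_B=16$ if $h=3$, while for $h\geq4$ the curve $B$ is cut out by cubics and $\deg M>6h-6$.

If $g<6h-4$, then $h\geq7$, and $h^0(L-K_B)\leq(g+5)/2-2h$ by Clifford's theorem. It remains to show that $h^0(\N_B(-M))\leq h-2$. If $B$ is cut out by quadrics, then $\N_B(-M)$ embeds in a sum of copies of $2K_B-M$, which has degree at most zero. So its $h^0$ is at most its rank $h-2$. Otherwise $B$ is trigonal and lies on a smooth scroll $Y$, which is cut out by quadrics. The same argument gives $h^0(\N_Y|_B(-M))\leq h-3$, and $h^0(\N_{B/Y}(-M))\leq1$ because $\deg\N_{B/Y}=3h+6$.
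\end{proof}

\begin{prop}\label{prop:triple}
Let $g\geq35$ and $2\leq r\leq8$, with $(g,r)\neq(35,8)$. Then some cyclic triple cover of a curve of genus $1$ or $2$ has genus $g$ and corank $r$.
\end{prop}

\begin{proof}
If $g-r$ is even, set $h=1$, $l_1=(g-r)/2$ and $l_2=l_1+r-1$. If $g-r$ is odd, hence at least $29$, set $h=2$, $l_1=(g-r-7)/2$ and $l_2=l_1+r+3$. In both cases
\[
11\leq l_1<l_2\leq2l_1,\qquad g=3h-2+l_1+l_2 .
\]
Throughout, $\{i,j\}=\{1,2\}$. On a curve $B$ of genus $h$ choose disjoint reduced divisors $D_i$ of degree $2l_i-l_j$. Choose $L_1$ with $3L_1\sim2D_1+D_2$, and put $L_2=2L_1-D_1$. Then $\deg L_i=l_i$ and $D_i\sim2L_i-L_j$. These data define a smooth cyclic triple cover $\pi:C\to B$ of genus $g$, branched along $D=D_1+D_2$.

Let $y_i$ be the equation of the reduced preimage of $D_i$, and set $M_i=K_B+L_i$. The eigenspaces of $H^0(K_C)$ are
\[
V_0=y_1^2y_2^2H^0(K_B),\qquad V_i=y_jH^0(M_i),
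\]
and those of $H^0(3K_C)$ are
\[
U_0=H^0(K_B+M_1+M_2+D),\qquad U_j=y_i^2y_jH^0(K_B+2M_i+D_j).
\]
Near a ramification point, with local coordinate $y$, sections $s,s'$ pulled back from $B$ satisfy
\[
\Phi_C(y^as\wedge y^bs')=(b-a)y^{a+b-1}ss'\,dy+y^{a+b}(s\,ds'-s'ds).
\]
We combine this formula with Lemma \ref{lemma:bel}(i).

The space $U_0$ receives $V_1\otimes V_2$ and $\wedge^2V_0$. The kernel of $\mu_{M_1,M_2}$ maps onto the subspace of sections vanishing on $D$, and $\wedge^2V_0$ maps into this subspace. Modulo it, the image is the restriction of $H^0(M_1+M_2)$ to $D$. So the corank in $U_0$ is $h^1(M_1+M_2-D)=h^0(-K_B)$.

The space $U_j$ receives $\wedge^2V_i$ and $V_0\otimes V_j$. The first maps, through $\Phi_{M_i}$, onto the subspace of sections vanishing on $D_j$. Modulo it, the image of the second is the restriction of $H^0(K_B+M_j)$ to $D_j$. So the corank in $U_j$ is $h^1(K_B+M_j-D_j)=h^0(L_j-L_i-K_B)$.

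Since $l_1<l_2$, we obtain
\[
\cork\Phi_C=h^0(-K_B)+h^0(L_2-L_1-K_B).
\]
This is $1+(r-1)$ if $h=1$ and $0+r$ if $h=2$.
\end{proof}

The remaining pair is covered by the usual method for curves on rational surfaces, cf.\ \cite{W2,GC}.

\begin{example}\label{ex:358}
Let $Z$ be the blow up of $\PP^1\times\PP^1$ at a point $p$, with exceptional curve $\Gamma$. Let $C\subset Z$ be the strict transform of a general curve of bidegree $(7,7)$ with a node at $p$. Then $g=35$, and we claim that $\cork\Phi_C=8$.

The surface $Z$ is toric, and the ample bundle $L=K_Z+C$ has polygon $P=\{u\in[0,5]^2: u_1+u_2\geq1\}$. By \cite{Da}, $H^1(\Omega_Z(2L))=0$, and the part of $H^0(\Omega_Z(2L))$ of weight $m\in2P$ is the direction space of the smallest face containing $m$. The image of $\Phi_L$ in this weight is spanned by the differences $v-u$ of lattice points $u,v\in P$ with $u+v=m$.

These differences clearly span if $m$ lies on the boundary. If $m$ is interior, $u$ runs through the lattice points of a rectangle with positive sides. The only omissions are the corners $0$ and $m$ when the rectangle is $[0,m_1]\times[0,m_2]$, and then $m_1+m_2\geq3$. So these points are never collinear, and $\Phi_L$ is surjective.

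Set $A=2K_Z+C$, the pullback of $\O(3,3)$. The kernel of $\Omega_Z(2L)\to\omega_C^3$ is $\Omega_Z(\log C)(A)$. As $H^0(L)=H^0(K_C)$, we get $\cork\Phi_C=h^1(\Omega_Z(\log C)(A))$. Now use the residue sequence
\[
0\to\Omega_Z(A)\to\Omega_Z(\log C)(A)\to\O_C(A)\to0 .
\]
Here $H^2(\Omega_Z(A))=0$, and restriction gives $H^1(\Omega_Z(A))\simeq H^1(\omega_\Gamma)$. For $s\in H^0(A)$, the coboundary sends $s|_C$ to $s\cdot c_1(C)$. This is nonzero if $s(p)\neq0$, since $C\cdot\Gamma=2$. Hence
\[
\cork\Phi_C=h^1(\O_C(A))=h^0(\O_C(-K_Z))=h^0(-K_Z)=8 .
\]
\end{example}

\section{The case of Clifford index at least three}\label{sec:three}

In genus $g\geq11$, a curve has Clifford index at least three if and only if it has gonality at least five. This section is devoted to the following bound.

\begin{prop}\label{prop:three}
Let $C$ be a curve of genus $g\geq34$ and gonality at least five, with $\cork\Phi_C>g/2+2$. Then $C$ is a double cover of a curve of genus $h\leq(g+3)/4$.
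\end{prop}

Set $r=\cork\Phi_C$, so that $r\geq20$, and let $X$ be as in Theorem \ref{thm:cds}. Among the smooth curve sections of $X$, having gonality at least five and satisfying $H^0(\T_X(-1)|_C)=0$ are open conditions. Being a double cover of a curve of genus $h$ is a closed condition. We may therefore replace $C$ by a very general curve section of $X$. From now on we only use that $\dim X=r+1$, and the twist $(-1)$ of a sheaf on $C$ means the twist by $\omega_C^{-1}$.

Let $W\subset H^1(\T_C(-1))$ be the image of $H^0(\N_{C/X}(-1))$. It has dimension $r$. Fix a resolution $\widetilde X\to X$ that is an isomorphism over the smooth locus, and let $H$ be the pullback of the hyperplane class. Let $S\subset\widetilde X$ be the preimage of a very general surface section $\overline S$ of $X$ through $C$. It is a smooth irreducible surface, with $C\sim H|_S$ and $\N_{C/S}=\omega_C$. The class $w_S$ of the normal bundle sequence of $C\subset S$ is a very general element of $W$. We have an exact sequence
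\begin{equation}\label{eq:TS}
0\longrightarrow\T_S(-C)\longrightarrow\T_{\widetilde X}(-H)|_S\longrightarrow\O_S^{\oplus(r-1)}\longrightarrow0 .
\end{equation}

For $g>37$ the next lemma follows from \cite[Cor.~2.10]{CDS}. We give a direct argument that covers our range.

\begin{lemma}\label{lemma:ruled}
The surface $S$ is birationally ruled.
\end{lemma}

\begin{proof}
The surface $\overline S$ is normal, with trivial dualizing sheaf and $h^1(\O_{\overline S})=0$. Let $S_0$ be its minimal resolution. Either $S_0$ has a nonzero effective anticanonical divisor, and we are done, or $S_0$ is a $K3$ surface. Assume the latter.

The morphism $\sigma:S\to S_0$ is an isomorphism near $C$. Restrict \eqref{eq:TS} to a summand $\O_S^{\oplus19}$ and push it out along $\T_S\to\sigma^*\T_{S_0}$. The resulting extension descends to $S_0$, because $R\sigma_*\O_S=\O_{S_0}$. Dualizing, we obtain a bundle $\E$ of rank $21$ in an exact sequence
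\[
0\longrightarrow\O_{S_0}^{\oplus19}\longrightarrow\E\longrightarrow\Omega_{S_0}(C)\longrightarrow0 .
\]
The bundle $\E^\vee|_C$ is contained in $\T_X(-1)|_C$, so it has no sections. It is an extension of $\O_C^{\oplus20}$ by $\T_C(-1)$.

Set $d=C^2\geq66$, and measure slopes against the nef and big divisor $C$. Choose a filtration of $\E$ with torsion free stable quotients $G_i$, of ranks $\rho_i$ and nonincreasing slopes $\mu_i$. Then $\sum\rho_i=21$ and $\sum\rho_i\mu_i=2d$. We claim that
\begin{equation}\label{eq:slopes}
1\leq\mu_i\leq d .
\end{equation}
The upper bound follows from the semistability of $\Omega_{S_0}$ \cite{Mi}. For the lower bound it suffices to show that a subsheaf of rank $\rho$ of $\E^\vee|_C$ has degree at most $-\rho$. If it meets $\T_C(-1)$ nontrivially, its degree is at most $-2d$. Otherwise it embeds in $\O_C^{\oplus\rho}$, and the cokernel has length at least $\rho$ because the subsheaf has no sections. This proves \eqref{eq:slopes}.

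The function $\kappa(G)=\frac12c_1(G)\cdot C-\ch_2(G)$ is additive, and $\kappa(\E)=24$. Stable sheaves are simple, so $\chi(G_i,G_i)\leq2$ \cite{Mu}. By Riemann--Roch and the Hodge index theorem, this gives
\[
\kappa(G_i)\geq\frac{\rho_i}{2}\,\mu_i\Bigl(1-\frac{\mu_i}{d}\Bigr)+\rho_i-\frac1{\rho_i}\geq0 .
\]
If $\rho_i\geq2$, then $\rho_i\mu_i\leq2d-(21-\rho_i)$ by \eqref{eq:slopes}, so $\mu_i\leq d-1$. Hence
\[
\kappa(G_i)\geq\rho_i\Bigl(\frac{d-1}{2d}+\frac34\Bigr)>\frac65\rho_i .
\]

If $\rho_i=1$ and $\mu_i<d$, put $A=c_1(G_i)$. Then $2\kappa(G_i)\geq A\cdot(C-A)$, and we claim that the latter is at least $3$. Replacing $A$ by $C-A$ if necessary, we may assume $1\leq A\cdot C\leq d/2$. If $A\cdot C\geq3$, the claim follows from the Hodge index theorem. If $A\cdot C\leq2$, then $A^2\leq-2$, since otherwise $|A|$ would cut out a pencil of degree at most two on $C$. The claim follows again.

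Finally, at most one $G_i$ has slope $d$, and it has rank one. Summing up, we get $24=\sum\kappa(G_i)>\frac65\cdot20$, which is absurd.
\end{proof}

Starting from $S$, contract $(-1)$-curves $\Gamma$ with $\Gamma\cdot C\leq1$ as long as possible. We obtain a morphism $\tau:S\to Z$ onto a smooth surface, which embeds $C$. Every $(-1)$-curve on $Z$ meets $C$ with multiplicity at least two. Put
\[
\delta:=\deg\N_{C/Z}(-1)=-K_Z\cdot C\geq0,
\]
so that $C^2=2g-2+\delta$ on $Z$.

\begin{lemma}\label{lemma:ruling}
Let $f:Z\to B$ be a morphism onto a curve of genus $h\geq1$, whose general fibre is a smooth rational curve meeting $C$ in $k\in\{3,4\}$ points. Then $r\leq h^0(\N_{C/Z}(-1))+1$.
\end{lemma}

\begin{proof}
The divisor $2K_Z+C$ has degree $k-4$ on the fibres and is nonnegative on each component of a reducible fibre. So $f$ is a $\PP^1$-bundle if $k=3$. If $k=4$, then $2K_Z+C$ is numerically trivial on all fibres. In that case $K_Z+C$ is the relatively nef anticanonical class, up to a pullback from $B$, and the $(-2)$-curves in the fibres are disjoint from $C$.

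Let $\G=f_*\O_Z(K_Z+C)$ and $P=\PP(\G)$. In both cases we get a morphism $\phi:Z\to P$ that is an embedding near $C$. For $k=3$ it is an isomorphism. For $k=4$ it contracts the $(-2)$-curves in the fibres and maps $Z$ onto a conic bundle. The bundle $\G$ is the kernel of the trace $f_*\omega_C\to\omega_B$, so $\G^\vee\otimes\omega_B=f_*\O_C/\O_B$ has no sections.

We claim that $H^1(\phi^*\T_P(-C))=0$. First, $H^1(f^*\T_B(-C))=0$ because $C+f^*K_B$ is nef and big. Next, consider the Euler sequence
\[
0\to\O_Z(-C)\to f^*\G^\vee\otimes\omega_Z\to\phi^*\T_{P/B}(-C)\to0 .
\]
We have $H^1(f^*\G^\vee\otimes\omega_Z)=H^0(\G^\vee\otimes\omega_B)=0$. The first arrow is injective on $H^2$, being dual to the isomorphism $H^0(\G)\to H^0(K_Z+C)$. This proves the claim.

As $R\tau_*\O_S(-C)=\O_Z(-C)$, we also get $H^1(S,\tau^*\phi^*\T_P\otimes\O_S(-C))=0$. By \eqref{eq:TS}, the differential $\T_S\to\tau^*\phi^*\T_P$ therefore extends to $\T_{\widetilde X}|_S$. In particular the inclusion $\T_C\subset\T_P|_C$ extends to $\T_X|_C$. Hence $W$ lies in the image of $H^0(\N_{C/P}(-1))$, and
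\[
r\leq h^0(\N_{C/P}(-1)).
\]

This settles the case $k=3$. If $k=4$, then $\deg\G=g+2h-3$, whence $\deg\N_{C/P}(-1)=-16(h-1)$. So the quotient of $\N_{C/P}(-1)$ by $\N_{C/Z}(-1)$ is a line bundle of degree $-16(h-1)-\delta\leq0$, and it has at most one section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Suppose first that $2K_Z+C$ is not nef. By the cone theorem it is negative on a $K_Z$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, and $Z\neq\PP^2$ because $g>6$. Thus $Z$ is a $\PP^1$-bundle over a curve of genus $h$, and $C$ meets the fibres in $k\leq3$ points. The gonality of $C$ forces $h\geq1$. From $(kK_Z+2C)^2=0$ we get
\[
2g-2=(k-1)\delta+2k^2(h-1).
\]
If $k=1$, the ruling splits the normal bundle sequence of $C\subset S$, contrary to $w_S\neq0$. If $k=3$, then $\delta\leq g-1$, and Lemma \ref{lemma:ruling} and Clifford's theorem give $r\leq(g-1)/2+2$, a contradiction. So $k=2$ and $g\geq4h-3$, as desired.

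It remains to exclude that $2K_Z+C$ is nef. If it is, then $(2K_Z+C)^2\geq0$ and $K_Z^2\leq9$ yield $3\delta\leq2g+34\leq3g$. By Clifford's theorem,
\begin{equation}\label{eq:small}
h^0(\N_{C/Z}(-1))\leq g/2+1<r-1 .
\end{equation}
Choose a second very general surface $S'\subset\widetilde X$ through $C$. By \eqref{eq:small}, we may assume that
\begin{equation}\label{eq:notin}
w_{S'}\notin\operatorname{im}\bigl(H^0(\N_{C/Z}(-1))\to H^1(\T_C(-1))\bigr).
\end{equation}

Let $V\subset\widetilde X$ be the smooth threefold section spanned by $S$ and $S'$. The divisor $K_V+H$ is not pseudoeffective, since its restriction $K_S$ to the very general member $S$ of the hyperplane system is not. Let $H_1,H_2,H_3$ be general members of that system, and run the minimal model program for the terminal pair $(V,\frac13\sum H_i)$, cf.\ \cite{KM,Me}. No $H_i$ is contracted, so the pair stays terminal. We arrive at a Mori fibre space $V_0\to T$, with $V_0$ terminal and $\mathbb Q$-factorial. The transform $H_0$ of $H$ is big, so
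\[
H_0\equiv-\lambda K_{V_0}\ \text{ over } T,\qquad 0<\lambda<1 .
\]

We may regard $S$ and $S'$ as general with respect to the map $V\dashrightarrow T$. Indeed, take $(C,S,S')$ generic over a countable field of definition of $\widetilde X$. The program can be run over the algebraic closure of the field of definition of $V$, and $S,S'$ are generic hyperplane sections of $V$ over that field.

\smallskip
\emph{Case $\dim T=0$.} A terminal $\mathbb Q$-factorial Fano threefold of Picard number one has degree at most $64$. This is \cite[Thm.~1.2]{Pr} in the non-Gorenstein case. In the Gorenstein case it follows from \cite{Na} and the classification of smooth Fano threefolds. Comparing volumes, we get $2g-2=H^3\leq H_0^3<64$, a contradiction.

\smallskip
\emph{Case $\dim T=1$.} A general fibre is a smooth Del Pezzo surface. Its canonical class is divisible, because $0<\lambda<1$. So, polarized by $H_0$, it is one of
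\[
(\PP^2,\O(1)),\qquad(\PP^2,\O(2)),\qquad(\PP^1\times\PP^1,\O(1,1)).
\]
Thus $S\dashrightarrow T$ has rational fibres, and $C\to T$ has degree $k\leq4$. The gonality of $C$ forces $T$ to be irrational, so we get a morphism $Z\to T$. Since $2K_Z+C$ is nef, $k=4$. Now Lemma \ref{lemma:ruling} contradicts \eqref{eq:small}.

\smallskip
\emph{Case $\dim T=2$.} Here $H_0$ has degree one on a general fibre. So $S$ and $S'$ both map birationally to $T$, and these maps are isomorphisms at the generic point of $C$. We obtain a birational map $S'\dashrightarrow Z$ that is the identity on $C$.

This map is a morphism. If not, resolve it by a minimal sequence of blow ups $Y\to S'$, with induced morphism $q:Y\to Z$. The last exceptional curve $\Gamma$ is not contracted by $q$. Let $C_Y$ be the strict transform of $C$. Since $C$ is smooth on $Z$, the divisor $2K_Y+C_Y$ is the sum of $q^*(2K_Z+C)$ and an effective $q$-exceptional divisor. Hence $(2K_Y+C_Y)\cdot\Gamma\geq0$. But $C$ is also smooth on $S'$, so $(2K_Y+C_Y)\cdot\Gamma\leq-2+1$, a contradiction.

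The differential of $S'\to Z$ maps the normal bundle sequence of $C\subset S'$ to that of $C\subset Z$, and it is the identity on $\T_C$. This contradicts \eqref{eq:notin}.
\end{proof}

\section{Proof of Theorems \ref{thm:values} and \ref{thm:large} and final remarks}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The coranks in (I)--(III) are given by Theorem \ref{thm:known}(ii). Those in (IV) follow from Remark \ref{rem:cs} and Proposition \ref{prop:tetra}(i), and those in (V) from Proposition \ref{prop:double}. All of them exceed $(g+9)/2$.

Conversely, assume that $\cork\Phi_C>(g+9)/2$ and that $C$ is not as in (I)--(III). If $C$ is tetragonal, Proposition \ref{prop:tetra} yields (IV). Otherwise $C$ has gonality at least five. By Proposition \ref{prop:three} it is a double cover of a curve $B$ of genus $h\leq(g+3)/4$. The curve $B$ has gonality at least three, so it is nonhyperelliptic with $h\geq3$. Proposition \ref{prop:double} now gives $\cork\Phi_C=g+4-5h$, and we are in case (V).
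\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
By Theorem \ref{thm:large}, every corank satisfies one of (a)--(d). Curves of each of the types (I)--(V) exist for all the indicated $h$, so all values above $(g+9)/2$ in (b)--(d) occur.

The values in (a) occur as follows. For $r=0,1$ use Theorem \ref{thm:known}(i). For $2\leq r\leq8$ use Proposition \ref{prop:triple} and Example \ref{ex:358}. For $r\geq9$ and $r\neq g-16$ use Proposition \ref{prop:exist}. For $r=g-16$ use Proposition \ref{prop:double} with $h=4$.

Finally, suppose that a curve of genus $34$ has corank $21$. By Theorem \ref{thm:known}(ii) it is not hyperelliptic, bielliptic or trigonal. By Proposition \ref{prop:tetra} it is not tetragonal, as $21\neq40-3h$. Since $21>34/2+2$, Propositions \ref{prop:three} and \ref{prop:double} give $21=38-5h$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
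The curves in (I)--(IV) have Clifford index at most two, and $g-11>(g+9)/2$. By Theorem \ref{thm:large}, the corank is therefore at most $g-11$, with equality exactly in case (V) with $h=3$. Now apply the criterion for extendability recalled in the introduction.
\end{proof}

\begin{remark}
We have not determined the full list of coranks for $g\leq34$. Proposition \ref{prop:formula} and Lemma \ref{lemma:resolvent} remain valid in that range. For smaller $g$, however, the $K3$ surfaces and Fano threefolds excluded in Section \ref{sec:three} would have to be studied more closely.
\end{remark}

\begin{thebibliography}{CHM}

\bibitem[ABS]{ABS} E.~Arbarello, A.~Bruno, E.~Sernesi, \emph{On hyperplane sections of K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 562--596.

\bibitem[BEL]{BEL} A.~Bertram, L.~Ein, R.~Lazarsfeld, \emph{Surjectivity of Gaussian maps for line bundles of large degree on curves}, Lecture Notes in Math. \textbf{1479} (1991), 15--25.

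\bibitem[Br1]{Br1} J.~N.~Brawner, \emph{The Gaussian map $\Phi_K$ for curves with special linear series}, Ph.D. thesis, University of North Carolina, 1992.

\bibitem[Br2]{Br2} J.~N.~Brawner, \emph{The Gaussian-Wahl map for trigonal curves}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1357--1361.

\bibitem[CDS]{CDS} C.~Ciliberto, T.~Dedieu, E.~Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. \textbf{761} (2020), 219--245.

\bibitem[CHM]{CHM} C.~Ciliberto, J.~Harris, R.~Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. \textbf{57} (1988), 829--858.

\bibitem[CL]{CL} C.~Ciliberto, A.~F.~Lopez, \emph{On the number of moduli of extendable canonical curves}, Nagoya Math. J. \textbf{167} (2002), 101--115.

\bibitem[CLM]{CLM} C.~Ciliberto, A.~F.~Lopez, R.~Miranda, \emph{Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. \textbf{114} (1993), 641--667.

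\bibitem[CM]{CM} C.~Ciliberto, R.~Miranda, \emph{Gaussian maps for certain families of canonical curves}, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 106--127.

\bibitem[Da]{Da} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), 97--154.

\bibitem[Du]{Du} J.~Duflot, \emph{Gaussian maps for double coverings}, Manuscripta Math. \textbf{82} (1994), 71--87.

\bibitem[Ep]{Ep} D.~H.~J.~Epema, \emph{Surfaces with canonical hyperplane sections}, CWI Tract 1, Amsterdam, 1984.

\bibitem[GC]{GC} M.~Guerrero-Castillo, \emph{The Wahl map of the normalization of nodal curves on Hirzebruch surfaces}, arXiv:2601.15244.

\bibitem[Kn]{Kn} A.~L.~Knutsen, \emph{Global sections of twisted normal bundles of K3 surfaces and their hyperplane sections}, Rend. Lincei Mat. Appl. \textbf{31} (2020), 57--79.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

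\bibitem[Lo]{Lo} A.~F.~Lopez, \emph{On the extendability of projective varieties: a survey}, with an appendix by T.~Dedieu, arXiv:2102.04431.

\bibitem[Me]{Me} M.~Mella, \emph{$\#$-minimal models of uniruled 3-folds}, Math. Z. \textbf{242} (2002), 687--707.

\bibitem[Mi]{Mi} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46} (1987), Part 1, 245--268.

\bibitem[Mu]{Mu} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Na]{Na} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[Pr]{Pr} Yu.~G.~Prokhorov, \emph{The degree of $\mathbb Q$-Fano threefolds}, Sb. Math. \textbf{198} (2007), 1683--1702.

\bibitem[Sc]{Sc} F.-O.~Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. \textbf{275} (1986), 105--137.

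\bibitem[St]{St} J.~Stevens, \emph{Rolling factors deformations and extensions of canonical curves}, Doc. Math. \textbf{6} (2001), 185--226.

\bibitem[W1]{W1} J.~Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. \textbf{55} (1987), 843--871.

\bibitem[W2]{W2} J.~Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. \textbf{32} (1990), 77--98.

\bibitem[W3]{W3} J.~Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. \textbf{6} (1997), 481--511.

\end{thebibliography}

\end{document}
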